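# Contiguous Art Gallery in Optimal Output-Sensitive Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The contiguous art gallery problem asks to cover the boundary of a simple polygon by the minimum number $k$ of chains, each visible from a single point. For a polygon with $n$ vertices, the best known algorithm takes $O(n\log n)$ time, which is optimal when $k$ is linear in $n$. We determine the complexity for every $k\ge2$. We give a deterministic $O(n\log k)$-time algorithm, which runs in linear time for every fixed number of guards and needs no general position assumption. We also prove a matching $\Omega(n\log k)$ lower bound for algebraic computation trees.

## 1 Introduction

Guarding a simple polygon with as few points as possible is NP-hard [12] and $\exists\mathbb R$-complete [1]. It remains $\exists\mathbb R$-complete if only the boundary must be seen [19]. Shermer proposed the *contiguous* variant, in which each guard is responsible for one connected part of the boundary.

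Three works, merged at SoCG'25 [5], showed that this variant is solvable in polynomial time. Merrild, Rysgaard, Schou and Svenning [15] iterate a greedy procedure and obtain $O(kn^5\log n)$ time. Biniaz et al. [6] run the greedy procedure from polynomially many starting points. Robson, Spalding-Jamieson and Zheng [18] show that the greedy step is a piecewise Möbius function, and compose it with itself.

De Berg, Conradi, van der Hoog and Staals [4] classified guards as good or bad and reduced the time to $O(kn^2\log^2n)$. De Berg, Conradi, van der Hoog and Rotenberg [3] then reached $O(n\log n)$ and proved an $\Omega(n\log n)$ lower bound. Their hard instances need linearly many guards, so they leave open the complexity for smaller $k$. We settle it.

**Theorem 1.1.** *There is a deterministic algorithm that, given a simple polygon with $n$ vertices, computes an optimal set of $k$ contiguous guards in $O(n\log(k+1))$ time.*

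**Theorem 1.2.** *For $2\le k\le n$, an algebraic computation tree that determines the optimal number of contiguous guards has depth $\Omega(n\log k)$, even on polygons with $O(n)$ vertices and optimum $\Theta(k)$.*

Theorem 1.1 improves on [3] whenever $k=n^{o(1)}$. Theorem 1.2 rules out bounds such as $O(n+k\log n)$. We work in the real RAM, with roots of constant-degree polynomials at unit cost. The lower bound allows the same operations.

## 2 Preliminaries

We orient $\partial P$ counterclockwise and parametrize it with period $n$, linearly on each edge. We write $[x,y]$ for the chain from $x$ to $y$. A *guard* of a chain is a point that sees all of it. The case $k=1$ takes linear time [13], so we assume $k\ge2$. Let
$$F(x)=\max\{y:[x,y]\text{ has a guard}\}.$$
This function is nondecreasing and right-continuous. Until Section 8.1 we assume that the coordinates of $P$ are algebraically independent.

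"Left of" a directed line includes the line itself. We write $\pi(p,q)$ for the shortest path in $P$ from $p$ to $q$. The *core* of $[x,y]$ is the set of points left of all edges that meet the open chain. Its *pocket* is the region enclosed by the chain and $\pi(y,x)$.

The *fan* of a guard $g$ is the union of the segments from $g$ to the chain. Adapting [4], we call $g$ *good* if its fan lies in a wedge with apex $g$ and angle less than $\pi$, and *bad* otherwise. The guards of a chain form a closed, geodesically convex set, since visibility polygons do.

**Observation 2.1.**

- (a) A point guards $[x,y]$ if and only if it lies in the core and sees $x$ and $y$.
- (b) If $g$ is a good guard, every point of the core in the fan of $g$ is a guard.
- (c) If $g$ is a bad guard, it lies in the pocket and $\pi(y,x)$ has no left turn. If a guard exists and $\pi(y,x)$ has a right turn, the guards are exactly the points of the core that are left of the first and last edge of $\pi(y,x)$.

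*Proof.* For (a), the closed curve $g,x,\dots,y,g$ lies in $P$ and winds positively around the interior of the fan. So the fan lies in $P$. A point as in (b) is left of every edge of this curve, and hence sees all of it. For (c), $\pi(y,x)$ is a convex chain in the triangle $xgy$, and a point left of all edges of the pocket sees the whole pocket. ∎

We use the following known results.

- Triangulations and visibility polygons can be computed in linear time [8, 10].
- After linear preprocessing of an $n$-gon, one can shoot a ray, or obtain a shortest path as $O(\log n)$ balanced trees, in $O(\log n)$ time [11].
- Tangents to a convex chain, and common tangents of two separated convex chains, take logarithmic time [17].
- A tree of degree at most three can be cut in linear time into $O(n/s)$ subtrees, each with at most $s$ nodes and at most three outgoing edges [9].
- $F$ is piecewise Möbius, with finitely many pieces [18].

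**Observation 2.2** (following [13]). *Let $y$ move along a guardable chain. Cut a convex polygon by the line of every edge reached, and by further lines through $y$, always keeping a fixed guard of the chain. Each cut takes $O(1)$ amortized time.*

*Proof.* Every cut removes one of the two tangent points from $y$, so it can start there. Both tangent points move counterclockwise, and they make $O(1)$ full turns because $y$ makes at most one turn around the guard. ∎

## 3 Technical overview and contribution

We compute $F$ explicitly, as $O(n)$ Möbius pieces, in $O(n\log k)$ time. Composing these pieces then solves the problem, as in [18]. The same idea was used earlier for nested convex polygons [2].

We place $O(k)$ *anchors* on $\partial P$ and treat each in a separate *stage*. For an anchor $c$, let $V_x$ be the set of guards of $[x,c]$ and $W_y$ the set of guards of $[c,y]$. Then $F(x)$ is the last $y$ for which $V_x$ meets $W_y$. The sets $V_x$ grow and the sets $W_y$ shrink, but they are not convex and may change in many places at once.

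Our structural result (Theorem 6.3) replaces each set by two supersets, one convex and one of constant complexity, without changing $F$. These supersets are peeled in layers of constant complexity, and two pointers find the last intersection.

Every stage may see almost the whole polygon. To avoid spending $\Theta(n)$ time on each, we cut $P$ into pieces of size $\Theta(k)$ and query each piece in $O(\log k)$ time, in the spirit of Chan's convex hull algorithm [7].

The lower bound, like that of [3], makes a guard test whether a point lies in $P$. We chain such tests together and apply Yao's Euler characteristic method [20].

## 4 Structuring guard locations

Fix a point $c$ in the interior of an edge. We order $\partial P$ counterclockwise from $c$. The *direction* $\theta(g)\in[0,\pi]$ of a point $g$ is the angle from this edge to the ray $cg$. Let $\mathrm{Vis}(c)$ be the visibility polygon of $c$. The *terrain* is the part of $\partial P$ visible from $c$, and $u(\theta)$ is its farthest point in direction $\theta$.

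Let $Y=[c,y^+]$ be a guardable chain with edges $e_j=[y_j,y_{j+1}]$. We regard $y\in Y$ as time. Let $B_y$ be the core of $[c,y]$. Each vertex $y_j$ counts as two times, before and after $e_j$ joins the core. The subscript $j$ refers to the second of these.

The *slice* of a set in direction $\theta$ is its intersection with that ray. A nonempty slice of $W_y$ is a segment, with a *near end* and a *top*. The directions with nonempty slices form an interval $I_y=[\alpha(y),\beta(y)]$. The *first point* of a set is its point of smallest direction, closest to $c$.

Let $y_*$ be the infimum of the $y$ for which $\pi(y,c)$ has a right turn. We treat $y_*$ as a vertex. Before $y_*$, each part of $Y$ hidden from $c$ lies behind a radial chord that starts at an earlier vertex of $Y$. We call this chord a *mouth*.

**Lemma 4.1.**

- (a) If $y>y_*$, then $W_y$ consists of the points of $B_y$ that have direction at most $\theta(y_*)$ and are left of the first edge of $\pi(y,c)$.
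- (b) If $y\le y_*$ and $\theta\in I_y$, the slices of $W_y$ and $B_y$ have the same near end. The top is $u(\theta)$, or is cut off by the line of an edge of $[c,y]$, or lies on the extension of the first edge $yr$ of $\pi(y,u(\theta))$, where $y<r<u(\theta)$. We call this line a *window* with *pivot* $r$.
- (c) Let $h_y$ be the half-plane left of the first edge of $\pi(y,c)$ if that path has a right turn, and the whole plane otherwise. If $W_y\ne\emptyset$, the first point of $B_y\cap h_y$ lies in $W_y$.

*Proof.* (a) The segment $cy_*$ touches a later vertex, which hides $y_*$ from all larger directions. So every guard in $W_y$ has direction at most $\theta(y_*)$ and is bad. Hence $W_y$ is the kernel of the pocket. The last edge of $\pi(y,c)$ only imposes a weaker bound on the direction.

(b) Let $g$ be a guard and let $g'\in B_y$ lie on $cg$. If $g$ is good, $g'$ is a guard by Observation 2.1(b). Otherwise $\pi(y,c)$ is a segment, so the triangle $cgy$ lies in $P$ and $g'$ is again a guard.

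Now let $g$ be the top. By Observation 2.1(a), the only remaining possibility is that $yg$ touches a vertex $r$ that hides $y$ from the points beyond $g$. If $r$ is on the chain, $g$ sees both its edges, so one of them is collinear with $yg$ and cuts off the slice. Otherwise $r$ lies outside the fan, on the right of $yg$. Then $g$ is good, since otherwise $\pi(y,c)$ would turn right at $r$. Hence $y<r<u(\theta)$, and $\pi(y,u(\theta))$ starts with $yr$.

(c) If some guard is bad, the kernel of the pocket is nonempty and is obtained from $B_y\cap h_y$ by an upper bound on the direction. So it contains the first point. Otherwise, let $g$ be the first point of $W_y$. If the near boundary of $B_y$ continued from $g$ to smaller directions, it would point towards the edge defining it, and so into the fan of $g$. Observation 2.1(b) would then give an earlier guard. ∎

### 4.1 Separating two kinds of windows

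For each edge $e_j$ before $y_*$ we define a terrain point $z_j$, starting from $z_{-1}=c$. Let $z$ be the later of $z_{j-1}$ and the first terrain point at or after $y_{j+1}$. If the ray from $y_j$ along $e_j$ meets the segment $cz$, follow it from there until it leaves $\mathrm{Vis}(c)$, say in direction $\theta$, and put $z_j=u(\theta)$. Otherwise put $z_j=z$.

Windows with a pivot before $z_j$ act as half-plane constraints. Later pivots are themselves guards.

**Lemma 4.2.** *Let $y\in e_j$.*

- (a) The path $\pi(y,z_j)$ has no left turn, $W_y$ lies left of its first edge, and $y$ sees a point of $cz_j$.
- (b) If an edge line cuts off the slice of $W_y$ in direction $\theta$, then $u(\theta)\le z_j$. In particular, $\alpha(y)\le\theta(z_j)$.
- (c) If a top lies on a window with pivot $r<z_j$, then $yr$ is the first edge of $\pi(y,z_j)$.
- (d) If a top lies on a window with pivot $r\ge z_j$, then $r\in W_y$.

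*Proof.* (a) Suppose a chord $\kappa$ has $W_j$ and $c$ in front of it and $[y_j,z_j]$ behind it, where both sides are closed. Then $y$ and $z_j$ each see a point of $\kappa$. So $\pi(y,z_j)$ has no left turn, and it leaves $y$ to the right of every sight line from $y$ to $\kappa$. Since $\pi(y,c)$ has no right turn, the two paths diverge at $y$. Hence $y$ sees a point of $cz_j$.

We construct $\kappa$ by induction, first for the point $z$ in the definition. If $z=z_{j-1}$, keep the previous chord. If $z=y_{j+1}$, take the chord containing $e_j$. Otherwise take the mouth hiding $y_{j+1}$. If the ray along $e_j$ is then followed, replace $\kappa$ by the chord extending the first edge of $\pi(y_j,z)$. This chord has $W_j$ on its left and crosses $cz$. It runs left of the ray, so it stays in $\mathrm{Vis}(c)$ at least as long.

(b) Let the top $g$ lie on the line of $e_i$, which has $c$ on its left. If $g$ lies on $e_i$ or on its backward extension, the ray $cg$ meets the chain no later than $e_i$. If $g$ lies on the forward extension, then either $u(\theta)$ is at most the point $z$ of step $i$, or the extension crosses $cz$ and stays in $\mathrm{Vis}(c)$ until $g$. In all cases $u(\theta)\le z_i$. The bound on $\alpha(y)$ follows from Lemma 4.1(c).

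(c) The sight line from $y$ to the top crosses $\kappa$, and its extension stays in front of $\kappa$. The terrain up to $z_j$ is behind $\kappa$. So the line reaches $cz_j$ inside $P$, after touching $r$ on its right.

(d) Move from the top towards $r$. All these points see $c$ and $y$. The guards passed are good, so we can leave the core only across the forward extension of an edge. This would happen in a direction $\theta$ with $u(\theta)>r\ge z_j$, which the proof of (b) excludes. ∎

## 5 A guarding data structure

Fix a parameter $s$, and read $\log s$ as at least $1$. We triangulate $P$ and cut it into $O(n/s)$ *pieces*, each with at most $s$ triangles and at most three bounding diagonals. We preprocess each piece for ray shooting and shortest paths. For each pair of its diagonals we store their *hourglass*, that is, the two shortest paths joining corresponding endpoints. All this takes $O(n)$ time.

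**Lemma 5.1.** *Given $c$, we can split the terrain into $O(n/s)$ blocks in $O((n/s)\log s)$ time. Within a block, in $O(\log s)$ time, we can find $u(\theta)$, find the shortest path between two terrain points, or follow a line from a point of $\mathrm{Vis}(c)$ until it leaves $\mathrm{Vis}(c)$.*

*Proof.* Traverse the pieces outward from $c$, keeping the wedge of directions that reach the entrance diagonal $d$. The directions that continue through another diagonal are bounded by the tangents from $c$ to the hourglass, if it admits a sight line at all. The remaining directions form $O(1)$ blocks. A radial segment between two blocks is a block of its own.

The first two operations are queries in the piece. For the third, the line stays in $\mathrm{Vis}(c)$ until it enters the piece. Shoot it from there to a point $w$, stopping at the last direction of the block. Let $w_0$ be the point of $d$ on $cw$. If $\pi(w_0,w)$ is a segment, $c$ sees the line up to $w$. Otherwise this path is a convex chain, and its tangent from $c$ gives the first hidden point. ∎

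A *run* is a convex subpath of a shortest path inside one piece. It can be searched in $O(\log s)$ time. We store paths without left turns as lists of runs and use two operations on them.

- *Extend* turns $\pi(y,u)$ into $\pi(y,u')$, where $u<u'$ lie in one block. It discards runs at the end and computes one common tangent.
- *Retreat* turns $\pi(y_{j+1},u)$ into $\pi(y_j,u)$. It prepends $e_j$, or discards a prefix up to the tangent from $y_j$. As $y$ moves along $e_j$, the first edge of $\pi(y,u)$ rotates about the tangent vertex and then about the discarded vertices.

Each operation creates $O(1)$ runs. It takes $O(\log s)$ time, plus $O(\log s)$ per discarded run. An initial path takes $O((n/s)\log s)$ time: extend it successively by the right sides of the hourglasses that it crosses. A *backward scan* computes an initial path and then applies these two operations.

These operations apply whenever $y_{j+1}\le u$ and some point $g$ of the segment $cu$ sees $y_j$ from the left of $e_j$. Indeed, the subpolygon cut off by $y_jg$ and $gu$ has convex corners at $y_j$ and $g$. So $\pi(y,u)$ has no left turn for any $y\in e_j$.

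**Lemma 5.2.** *After linear preprocessing, $F(c)$ and a guard of $[c,F(c)]$ can be computed in $O(m+\log m\log n)$ time, where $m$ is the size of the pocket of this chain.*

*Proof.* Compute the cores $B_j$ incrementally by the algorithm of Lee and Preparata [13]. Keep the core in a balanced tree with constant amortized update time, and log all changes. By Lemma 4.1(c), we can test whether $W_j\neq\emptyset$ with $O(1)$ shortest path queries and $O(1)$ searches in $B_j$.

Find the last such $j$ by doubling, followed by a binary search over the log. Each round replays or undoes only the remaining part of the log, so these changes cost $O(m)$ in total.

It remains to treat $e_j$. As long as $\pi(y,c)$ has no right turn, the first point $g$ of $B_j$ is optimal, and $\pi(g,y_{j+1})$ shows how far it sees. If it sees up to where the right turns begin, we continue by Observation 2.1(c). Cut $B_j$ by the last edge of $\pi(y,c)$, and then by its rotating first edge until nothing remains. All pivots passed lie on $\pi(F(c),c)$. ∎

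## 6 Simplifying the sets of guards

A *stage* consists of a point $c$ and chains $X=[x^-,c]$ and $Y=[c,y^+]$ with known guards $g^-$ and $g^+$. We are also given a simple subpolygon of size $m$ that contains the pocket of $X\cup Y$. The visibility polygon of $c$ in this subpolygon gives the terrain on $Y$, the mouths and $y_*$. Put $N=m+n/s$. Lemma 5.1 then gives all $z_j$ in $O(N\log s)$ time.

A *sweep* is a shrinking family of sets indexed by $y$ and divided into $O(N)$ *steps*. Each step removes a *layer* of constant complexity. The layer is swept by $O(1)$ moving lines, each determined by $y$ and a pivot on a single run. A cut made at a single time is spread over several steps that each remove a triangle.

**Lemma 6.1.** *In $O(N\log s)$ time we can compute a sweep of convex polygons $K_y$ with $W_y\subseteq K_y\subseteq B_y$. For $y>y_*$ we have $K_y=W_y$. For $y\le y_*$ on $e_j$:*

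- (a) nonempty slices of $K_y$ have the same near end as those of $B_y$;
- (b) $K_y$ lies left of every window that carries a top and has its pivot before $z_j$;
- (c) if $K_y$ has a nonempty slice in a direction $\theta\le\theta(z_j)$, then $\theta\in I_y$.

*Proof.* Start with a bounding box and cut it by all edge lines. After $y_*$, also cut by the two lines of Lemma 4.1(a), using a backward scan towards $c$.

*Lines before $y_*$.* Keep a split point $\hat z$ with $y_{j+1}\le\hat z\le z_j$. Whenever this would fail, put $\hat z=z_j$ and perform a backward scan towards $\hat z$ over the remaining edges before $\hat z$ and $y_*$. This is possible because a sight line from $y$ to $cz_j$ crosses $c\hat z$. Each edge is scanned once, and only the last scan needs an initial path.

Also keep the convex chain of the terrain from $\hat z$ to $z_j$ on a stack of runs, latest vertex on top. It is emptied when $\hat z$ changes and extended when $z_j$ advances. Pop the top vertex $v$ as soon as its predecessor lies left of the line $yv$.

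Cut $K_y$ by the first edge of $\pi(y,\hat z)$. If $v$ is left of $e_j$, also cut by $yv$. Around $y$, both lines lie between $e_j$ and the first edge of $\pi(y,z_j)$. By Lemma 4.2(a), they have $W_y$ and $c$ on their left. This proves (a).

For (b), let the window from $y$ carry a top $g$ and have pivot $r<z_j$. By Lemma 4.2(c), it is the first of our two lines if $r<\hat z$. Otherwise it is the second, provided that $r$ was never popped. Let $v'$ be the predecessor of $r$ at an earlier time $y'$. Both $y'g$ and $yg$ cross $cv'$, the former closer to $c$. The segment $y'r$ crosses between them. So $v'$ was right of $y'r$, and $r$ was not popped.

For (c), follow the near boundary of $K_y$ from its first point, which is a guard. Before direction $\theta(z_j)$ we cannot lose sight of $y$, by (b). Nor can we leave $\mathrm{Vis}(c)$. The boundary of $\mathrm{Vis}(c)$ before $z_j$ consists of edges whose lines bound $B_y$, of parts behind such lines, and of mouths. A mouth can only be entered when moving towards smaller directions.

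*Steps.* On each edge, first cut by the initial positions of the lines. All later pivots and positions of $y$ lie to the right of these. Hence the polygon cut by the current positions alone keeps shrinking.

Observation 2.2 finds the vertices removed by the final position of each line. Their removal times are unimodal along the boundary. So we can merge them with the runs and find each time by one search in a run. Splitting at these times and at the ends of runs leaves layers of constant complexity. ∎

The polygon $K_y$ may still extend beyond the direction $\beta(y)$, and it ignores windows with late pivots. We track two such windows. On $e_j$, they are the first edges of $\pi(y,u(\theta))$ for the two *reference directions*
$$\theta=\beta_j\qquad\text{and}\qquad\theta=\min\{\beta_j,\theta(g^-)\},$$
where $\beta_j$ is the last direction of $W_j$. We use them only while the pivot $r$ satisfies $z_j\le r<u(\theta)$. The *shadow* of such a window is the set of points $g$ strictly right of it with $u(\theta(g))>r$. It contains no point of $W_y$.

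Let $\tilde\beta(y)$ be the direction where the first tracked window crosses the near boundary of $K_j$. If it does not cross before $\beta_j$, put $\tilde\beta(y)=\beta_j$. Define:

- $C_y$, the part of $K_y$ with direction at most $\tilde\beta(y)$;
- $R_y$, the part of the bounding box with direction at most $\tilde\beta(y)$, minus the most recent shadow of each of the two kinds.

After $y_*$, we keep $\tilde\beta$ and $R_y$ fixed. Both sets contain $W_y$. The set $C_y$ is convex, and $R_y$ has constant complexity.

**Lemma 6.2.** *The directions of $C_y$ are exactly $I_y$. The families $C_y$ and $R_y$ are sweeps, and can be computed in $O(N\log s)$ time.*

*Proof.* The near boundary of $K_j$ up to direction $\beta_j$ consists of points of $W_j$. At time $y\in e_j$, follow it until it first loses sight of $y$. This happens on a window. By convexity, that window stays in front of the near boundary until direction $\beta_j$, so it is the first edge of $\pi(y,u(\beta_j))$. If its pivot is before $z_j$, it bounds $K_y$. Otherwise it defines $\tilde\beta(y)$. This proves the first claim.

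*Computing the $\beta_j$.* Let $j^*$ be the last index for which $K_j$ has a direction beyond $\theta(z_j)$. For later $j$, Lemma 6.1(c) shows that $\beta_j$ is the last direction of $K_j$. Start a backward scan at $j^*$ in direction $\theta(z_{j^*})$, undoing the cuts of $K$ as we go.

At index $j$, the current direction belongs to $W_j$ and we have the path from $y_{j+1}$. Advance along the near boundary of $K_j$, taking one edge within one block at a time. For each such part, find where it leaves $\mathrm{Vis}(c)$, and update the leftmost tangent from $y_j$ to the terrain passed and the stored path. Stop when the boundary ends, leaves $\mathrm{Vis}(c)$, or crosses this tangent. By Lemma 4.1(b), we have reached $\beta_j$. Now extend the path to $u(\beta_j)$ and retreat to $y_j$.

The direction only increases, so there are $O(N)$ operations. They also yield the first tracked window. A second backward scan, over the edges with $\theta(z_j)\le\min\{\beta_j,\theta(g^-)\}$, yields the other one. We then repeat the cuts of Lemma 6.1 together with the cut at $\tilde\beta(y)$, which removes vertices in order of decreasing direction. We split into steps as before.

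*The sets $R_y$ shrink.* Within an edge, shadows grow. Suppose that at a vertex $y'$ a shadow with pivot $r$ is replaced by one with pivot $r'$ and reference direction $\theta'$. If $u(\theta')\le r$, the old shadow lies beyond the direction $\tilde\beta(y')$.

Otherwise, the new window carries the top in direction $\theta'$ by Lemma 4.2(b). So $r'\in W_{y'}$ by Lemma 4.2(d). The terrain between $r$ and $u(\theta')$ lies in the old shadow, hence $r'\le r$. The new window starts behind the old one and passes in front of $r$ or through it. Its shadow therefore contains the old one. ∎

Reflecting the plane gives growing families $C'_x$ and $R'_x$ that contain $V_x$. There, $g^+$ plays the role of $g^-$.

**Theorem 6.3.** *For $x\in X$ and $y\in Y$, the chain $[x,y]$ has a guard if and only if the three sets*
$$C'_x\cap C_y,\qquad C'_x\cap R_y,\qquad R'_x\cap C_y$$
*are all nonempty.*

*Proof.* All three sets contain $V_x\cap W_y$. Suppose that $V_x\cap W_y=\emptyset$, and let $J$ be the interval of directions of $V_x$. We may assume that $J\cap I_y\ne\emptyset$, since otherwise $C'_x\cap C_y=\emptyset$.

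In each direction of $J\cap I_y$, one slice lies strictly beyond the other. Near ends vary continuously and tops are upper semicontinuous, so the order is the same throughout. By symmetry, assume that $V_x$ lies beyond $W_y$. The set $C'_x$ has the same directions and near ends as $V_x$.

No top of $W_y$ over $J\cap I_y$ equals $u(\theta)$. If $y>y_*$, or if all these tops lie on edge lines or on windows with pivot before $z_j$, then $C_y$ and $W_y$ agree over $J\cap I_y$. In that case $C'_x\cap C_y=\emptyset$.

Otherwise, some top lies on a window $\omega$ with pivot $r\ge z_j$. By Lemma 4.2(d) we have $r\in W_y$, so $V_x$ misses the chord $cr$. As $V_x$ is connected, $u(\theta)>r$ for all $\theta\in J$.

By Lemma 4.2(b), every top over $J\cap I_y$ now lies on a window. We claim that this window is $\omega$. If its pivot $r'$ is later than $r$, the same argument puts all of $V_x$ after $r'$. So in any case both $r$ and $r'$ precede $u(\theta)$ for both directions concerned. Each is the first vertex of one of the two shortest paths, and thus $r=r'$. It follows that, over $J\cap I_y$, the set $C'_x$ lies in the shadow of $\omega$.

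Note that $J$ has no direction below $\theta(r)\in I_y$. There are two cases.

- If $\beta(y)\in J$, then either $\omega$ meets the near boundary in direction $\beta(y)$, or $\beta(y)=\beta_j$. Either way, $\omega$ is the first tracked window and $\tilde\beta(y)=\beta(y)$.
- If $\beta(y)\notin J$, then $J\subseteq I_y$. Since $\theta(g^-)\in J$, the window $\omega$ is the second tracked window.

In both cases $C'_x\cap R_y=\emptyset$. ∎

## 7 Computing the greedy function

Within a stage, we restrict $F$ to arguments in $X$ and values in $Y$. Let $G(y)=\min\{x\in X:V_x\cap W_y\ne\emptyset\}$.

**Lemma 7.1.** *We can evaluate $F$ or $G$ at $q$ sorted points in $O((N+q)\log s)$ time. If $s=1$, we can compute $F$ on $X$ as $O(N)$ algebraic pieces of constant degree in $O(N)$ time.*

*Proof.* We treat the three pairs of Theorem 6.3 separately and take the minimum of the results. Consider one pair. Write $A_0\subseteq A_1\subseteq\cdots$ and $Z_1\supseteq Z_2\supseteq\cdots$ for its sets at the ends of steps, and $D_i$ and $E_j$ for their layers. Add steps so that the first family starts empty and the second ends empty. We compute $i(j)=\min\{i:A_i\cap Z_j\ne\emptyset\}$ for all $j$ in linear time.

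If the $Z_j$ have constant complexity, advance $i$ from $i(j)$ until $D_i$ meets $Z_{j+1}$. The case where the $A_i$ have constant complexity is symmetric.

If both families are convex, keep a point $w\in A_{i(j)}\cap Z_j$. Testing it against $E_j$ shows whether it lies in $Z_{j+1}$, in which case nothing changes. Otherwise, by convexity, a set $A_i\ni w$ meets $Z_{j+1}$ if and only if it meets the $O(1)$ segments that separate $E_j$ from $Z_{j+1}$. Layers before $D_{i(j)}$ miss these segments. So we advance $i$ from $i(j)$ until $D_i$ meets one of them, which also gives the next $w$.

For any $x$, the last points of intersection lie in $D_i\cap E_j$ for a pair with $i(j)\le i\le i(j+1)$. There are $O(N)$ such pairs, ordered along a monotone staircase. If $s=1$, each pair is a problem of constant size, and we concatenate their solutions.

To evaluate $F$, first split the steps of $X$ at the query points. For each pair, we find the last time at which $D_i\cap E_j$ meets the moving constraints of step $j$. Place each moving line at the median of its remaining pivots. If the intersection is nonempty, the answer is at least the earliest of these times. Otherwise it is at most the latest. Either outcome discards half of one run, so after $O(\log s)$ rounds a problem of constant size remains. Prefix maxima give the values of $F$. The function $G$ is symmetric. ∎

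The explicit computation is too slow to apply to all of $P$ in every stage. We apply it only to the pocket, which is justified by the next lemma. Its descent towards a vertex of the core follows the treatment of good guards in [3, 4].

**Lemma 7.2.** *Let $x,x'\in X$ be interior to one edge, and let $F(x),F(x')\in(y_j,y_{j+1}]$. If no guard of $[x,F(x)]$ lies in the pocket of $X\cup Y$, then $F(x)=F(x')$.*

*Proof.* The two chains have the same core. All guards of $[x,F(x)]$ are good. Choose one, $p$, whose fan has minimum area. By Observation 2.1(b), no direction from $p$ into its fan stays in the core.

Each edge line through $p$ contains a ray of the fan and forbids one side of that ray. So there are two rays, along edges $e$ and $e'$, that both forbid the wedge between them. The core then lies in the opposite wedge.

Let $p'$ guard $[x',F(x')]$. It lies in this opposite wedge and sees points of $e$ and $e'$, so its fan contains $p$. Thus $p'$ lies outside the pocket and is good. By Observation 2.1(b), $p$ also guards $[x',F(x')]$. So $p$ guards the union of the two chains. ∎

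**Theorem 7.3.** *The function $F$ can be computed as $O(n)$ algebraic pieces of constant degree in $O(n\log k)$ time.*

*Proof.* Let $c_0$ be the midpoint of an edge, and let $c_{i+1}$ be the last midpoint at or before $F(c_i)$. Two consecutive edges have a common guard, so $c_{i+1}>c_i$. Moreover, $c_{i+2}>F(c_i)$. Hence one revolution has $t=\Theta(k)$ anchors. Stage $i$ has $X=[c_{i-1},c_i]$ and $Y=[c_i,F(c_i)]$.

Let $Q_i$ be the pocket of the smallest chain between vertices that contains $X\cup Y$, or $P$ itself if this chain covers $\partial P$. Where the shortest path touches the chain, move it into $P$ infinitesimally, so that $Q_i$ is simple. Let $m_i$ be its size.

We have $\sum m_i=O(n)$. Indeed, the chains fall into $O(1)$ classes of disjoint chains. Within a class, the shortest paths do not cross, so they use $O(n)$ distinct edges. Each edge is used at most twice, because a chord crossing an edge of such a path has an endpoint on the corresponding chain.

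By Lemma 5.2 and concavity, the anchors and their guards take $O(n+t\log(2n/t)\log n)=O(n\log k)$ time. Put $s=t$ and preprocess $P$ as in Section 5. In stage $i$ we do the following.

1. Shorten $X$ and $Y$ to the parts guardable inside $Q_i$, using Lemma 5.2. Apply Lemma 7.1 to $Q_i$ with $s=1$. In $O(m_i)$ time this gives a function $F_Q\le F$, with equality whenever an optimal guard lies in the pocket.
2. Evaluate $G$ in $P$ just after each vertex of $Y$. Together with the vertices of $X$, these values cut $X$ into $O(m_i)$ intervals. On each of them, $x$ and $F(x)$ stay on fixed edges.
3. For the midpoint $x$ of each interval, evaluate $y=F(x)$ and then $G(y)$. Record the guardable chain $[G(y),y]$.

If $F>F_Q$ somewhere in an interval, then $F$ is constant on it by Lemma 7.2, and the recorded chain attains this value throughout. So $F$ is the maximum of $F_Q$ and the step function given by the recorded chains. The total time is $\sum_iO((m_i+n/t)\log t)=O(n\log k)$. ∎

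## 8 An $O(n\log k)$-time algorithm

### 8.1 Removing general position

Delete vertices with angle $\pi$. Move every edge outward by an infinitesimal $\varepsilon$, and then perturb the coordinates by independent, much smaller infinitesimals. Call the result $P_\varepsilon$, and its greedy function $F_\varepsilon$.

A limit of guardable chains of $P_\varepsilon$ is guardable in $P$. Conversely, let $g$ guard $[x,y]$ in $P$, and fix $x<x'<y'<y$. Then $g$ lies in the perturbed core. It also sees the shifted copies of points in $(x,x')$ and $(y',y)$ that are interior to edges. This is because the boundary recedes by at least $(1-o(1))\varepsilon$, while such a sight line moves by a smaller fraction of $\varepsilon$ away from its endpoint. By Observation 2.1(a), $g$ guards $[x',y']$ in $P_\varepsilon$.

Hence $F_\varepsilon\to F$ at all continuity points of $F$, and right-continuity determines the other values. Also, $P_\varepsilon$ needs at most $2k$ guards, since one additional guard closes each gap.

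Every number computed for Theorem 7.3 is an algebraic function of constant degree of $O(1)$ vertices. So we can run the algorithm symbolically with constant overhead, and take the limit of each piece in constant time. Since $F$ is piecewise Möbius [18], each analytic arc of the result is a single Möbius map, which we recover from three values.

### 8.2 Proof of Theorem 1.1

Fix $x_0$ and put $x_{i+1}=F(x_i)$. Let $\ell$ be minimal with $x_\ell\ge x_0+n$. Every optimal solution has a chain that ends in $[x_0,x_1]$. By monotonicity, $k\in\{\ell-1,\ell\}$, and $k=\ell-1$ exactly if
$$F^{\ell-1}(x)\ge x+n\quad\text{for some }x\in[x_0,x_1].$$

The function $F$ maps $[x_i,x_{i+1}]$ into $[x_{i+1},x_{i+2}]$. Its restrictions to these intervals have $O(n)$ pieces in total. Two monotone piecewise Möbius maps with $a$ and $b$ pieces can be composed in $O(a+b)$ time, and the result has at most $a+b$ pieces. Composing the restrictions along a balanced tree therefore takes $O(n\log k)$ time. On each resulting piece, the condition above is a quadratic inequality.

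Iterating $F$ from a solution, or from $x_0$ if there is none, gives $k$ chains that cover $\partial P$. To obtain their guards, shorten each chain by an infinitesimal much larger than $\varepsilon$, apply Lemma 4.1(c) in $P_\varepsilon$, and take the limit. This takes $O(n+k\log n)=O(n\log k)$ time. ∎

## 9 A matching lower bound

Let $f\ge2$ and $L\ge3$, and put $\Gamma=\{0,1/f,\dots,1\}$. The input consists of numbers $t_{ij}\in[0,1]$ for $1\le i\le f$ and $2\le j\le L-1$. We build a polygon with $O(fL)$ vertices that can be guarded by $M=2f+4$ guards exactly if
$$\text{there is a }j\text{ such that }t_{ij}\in\Gamma\text{ for all }i.\tag{$*$}$$

### 9.1 The construction

Start with the square $[0,2f+1]^2$. Divide its bottom side into unit segments, alternately *rooms* and *flats*, with rooms at both ends. Each of the other three sides is one room. This gives $M$ *sections*.

A room replaces its segment by a similar copy of the chain
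$$(-4,0),\ (-3,-2),\ (-4,-2),\ (-4,-4),\ (4,-4),\ (4,0),$$
where the square lies on the side of positive second coordinate. Its *key edge* runs from $(-3,-2)$ to $(-4,-2)$, and its *station* is $(0,-2)$. A flat is its own key edge. Its station is the midpoint $o$ of the far wall of the top room. Each station sees its section, and the lines from the flats to $o$ have absolute slope at least $3$.

Each section has *targets* $q_1,\dots,q_L$ near its station. Let $\eta>0$ be small. In a room, $q_j=(-j\eta,-2)$ in local coordinates. For flat $i$, in coordinates centred at $o$, put
$$q_j=(\xi,-\xi^2),\qquad \xi=\eta(2j+t_{ij}),$$
with $t_{i1}=t_{iL}=0$. Replace the far wall by the polygonal graph through its two corners and all points $(\xi,-\xi^2)$ with $\xi=\eta(2j+\gamma)$, $1\le j\le L$ and $\gamma\in\Gamma$. Chords of this parabola lie below it. So the target $q_j$ of flat $i$ lies in $P$ exactly if $t_{ij}\in\Gamma$.

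Let $v$ be the junction of two consecutive sections. Let $d_b$ be the unit vector from the earlier station to $v$, and $d_a$ the unit vector from $v$ to the later station. At all three types of junction (room–flat, flat–room and corner), the turn from $d_b$ to $d_a$ is a left turn. Moreover, these two vectors and the directions of the two edges at $v$ lie in a common open half-plane.

Replace $v$ by a staircase through the points $p_j=v+j\delta(d_a+d_b)$, $1\le j\le L$, for a small $\delta>0$. Join $p_j$ to $p_{j+1}$ by an edge $b_{j+1}$ followed by an edge $a_j$:

- $b_{j+1}$ lies on the line through $p_j$ and the target $q_{j+1}$ of the earlier section, and belongs to that section;
- $a_j$ lies on the line through $p_{j+1}$ and the target $q_j$ of the later section, and belongs to that section.

There are two exceptions. The edge $b_L$ of the first bottom room and the edge $a_1$ of the last bottom room are horizontal.

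The constants $\eta$ and $\delta$ depend only on $f$ and $L$, and every vertex takes $O(1)$ operations to compute. Each staircase is monotone together with its two neighbouring edges, so the polygon is simple.

**Lemma 9.1.** *The optimum lies between $M$ and $2M$. It equals $M$ if and only if $(*)$ holds.*

*Proof.* One guard per section and one per staircase suffice. A guard that sees a nontrivial part of a room's key edge lies in that room, with local second coordinate at most $-2$. So no guard covers parts of two consecutive key edges, and at least $M$ guards are needed.

Suppose that $M$ guards suffice. Then each covers one key edge entirely. Between two consecutive key edges, choose a point covered by both guards. Give it the index of the last $p_j$ at or before it, or index $1$ if there is none. At index $j$, the earlier guard covers $b_2,\dots,b_j$, and the later guard covers parts of $a_j,\dots,a_{L-1}$.

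The guard of a section cannot lie left of both $a_j$ and $b_{j'}$ with $j'>j$. In a room, these half-planes do not meet at or below the line of the key edge. For a flat, they meet only above the far wall. So indices never increase around the polygon, and all are equal to some $j$. The two horizontal edges exclude $j=1$ and $j=L$.

For a flat, the points left of both $a_j$ and $b_j$ form a steep upward wedge with apex $q_j$. It meets $P$ only if $q_j\in P$. Hence $(*)$ holds.

Conversely, suppose that $(*)$ holds for $j$, and cut every staircase at $p_j$. In each section, $q_j\in P$ lies left of $a_j,\dots,a_{L-1}$ and of $b_2,\dots,b_j$, by the order of the targets. It lies left of the other staircase edges of its chain, because of the left turn at each junction. It also lies left of the edges of the section itself. Finally, it sees both cut points, because each staircase lies on the far side of the line through its points $p_1,\dots,p_L$. By Observation 2.1(a), it guards its chain. ∎

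### 9.2 Proof of Theorem 1.2

We use Yao's argument [20]. Let $\chi$ be the Euler characteristic with compact supports. It is additive, multiplicative, and invariant under semialgebraic bijections. The inputs that violate $(*)$ form the set
$$S=\big([0,1]^f\setminus\Gamma^f\big)^{L-2},\qquad\text{with}\qquad|\chi(S)|=\big((f+1)^f-1\big)^{L-2}.$$

Suppose that a tree of depth $h$ decides $S$. It has $2^{O(h)}$ leaves. Introduce a variable for every computed value, and branch on the signs of the derivatives whenever a root is extracted. The inputs that reach a leaf then correspond bijectively to a set defined by $O(h)$ sign conditions of constant degree in $O(h+fL)$ variables.

Replace each strict inequality $p>0$ by an equation $w^2p=1$ in a new variable $w$. Each replacement doubles $\chi$, and the result is an algebraic set. Milnor's bound [16], applied to its one-point compactification, gives $|\chi|\le2^{O(h+fL)}$. Summing over the leaves yields
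$$h+fL=\Omega(fL\log f).$$

By Lemma 9.1, a tree for the guarding problem decides $S$ with $O(fL)$ additional operations. Take $f=k$ and $L=\lceil n/k\rceil+2$. This proves the theorem for $k$ above a suitable constant. For smaller $k$, the bound $\Omega(n)$ holds because membership in $S$ depends on every input. ∎
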